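\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}

\makeatletter
\renewcommand\subsection{\setcounter{subsection}{\value{equation}}%
  \stepcounter{equation}%
  \@startsection{subsection}{2}{\z@}{1.75ex \@plus.5ex \@minus.2ex}{-.4em}{\itshape}}
\makeatother

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\swapnumbers
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
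\newcommand{\U}{\mathrm{U}}
\newcommand{\mi}{\mathrm{i}}

\begin{document}

\title{\textbf{The Newstead--Ramanan conjecture for vector fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $M$ be the moduli space of stable rank $2$ bundles with fixed
odd determinant on a Riemann surface of genus $g\ge2$. Its top $g-1$ Chern
classes vanish, as predicted by Newstead and Ramanan. We prove that this
has a geometric cause: $M$ carries $g-1$ smooth vector fields which are
linearly independent over $\bC$ at every point. No larger number is possible.
A refinement gives a single vanishing theorem, valid in every
complex-oriented cohomology theory, which contains both this Chern class
vanishing and Newstead's conjecture on the Pontryagin class.
\end{abstract}

\section*{Introduction}
Fix a compact Riemann surface $\Sigma$ of genus $g\ge 2$. The stable bundles
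of rank $2$ on $\Sigma$ with a given determinant of odd degree form a
compact complex manifold $M$ of dimension $3g-3$. Newstead and Ramanan
\cite{new, ram} conjectured that $c_k(M)=0$ for $k>2g-2$. Gieseker
\cite{gies} proved this by degenerating $\Sigma$; Zagier \cite{zag} and
Earl and Kirwan \cite{ek} derived it from intersection numbers. Kiem and Li
\cite{kiemli} obtained the analogue in rank $3$, and Teleman and Woodward
\cite{twnr, tw} obtained it rationally for all reductive structure groups.

The simplest reason for the top Chern classes of a bundle to vanish is that
the bundle has a trivial summand. Teleman and Woodward observe that a summand
of just the right rank appears once the tangent complex is restricted to the
stack of torus bundles. But those bundles are not points of $M$, and none of
the proofs above yields vector fields on $M$. We show that the summand is
present on $M$ itself.

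\begin{maintheorem}\label{main}
As a smooth complex vector bundle, $TM$ has a trivial summand of rank $g-1$,
and none of rank $g$.
\end{maintheorem}

\noindent The new assertion is the first; the second follows from
$c_{2g-2}(M)\ne0$, which is known \cite[\S5]{ek}. Vanishing of Chern classes
does not formally imply the existence of a frame. The obstructions to a
$(g-1)$-frame take values in the homotopy groups of a Stiefel manifold, whose
torsion here involves the stable stems up to dimension $2g-4$. Note also that
the fields cannot be holomorphic, as $H^0(M;TM)=0$ \cite{nr}.

Our construction gives more. Write $\Sigma$ as a connected sum of $g$ tori, the
\emph{handles}. By \cite{ns}, $M$ is the base of the principal $\SO(3)$-bundle
\[
R=\Big\{(A_i,B_i)\in\SU(2)^{2g} \;:\;
  \prod\nolimits_i A_iB_iA_i^{-1}B_i^{-1}=-1\Big\}\longrightarrow M.
\]
Call $Z_m\subset M$ the locus where $A_i$ commutes with $B_i$ for all
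$i\le m$; thus, $Z_0=M$ and $Z_g=\emptyset$. Each commuting handle yields one
more field.

\begin{maintheorem}\label{strata}
For $0\le m\le g-1$, the restriction of $TM$ to $Z_m$ has a trivial complex
summand of rank $g-1+m$.
\end{maintheorem}

\begin{maintheorem}\label{mixed}
In any complex-oriented cohomology theory, let $u_1,\dots,u_m$ be classes on
$M$ which vanish on $R$. Then $u_1\cdots u_m\cdot c_k(M)=0$ whenever
$k+m>2g-2$ or $m\ge g$.
\end{maintheorem}

\noindent For $m=0$, this is the Newstead--Ramanan vanishing. At the other
extreme, $k=0$ and $m=g$, we find $p_1(R)^g=0$, which was conjectured by
Newstead and proved by Thaddeus and by Kirwan \cite{thad, kir}, and also
$w_2(R)^g=0$, a result of Scaduto and Stoffregen \cite{ss}. At that end, the
argument is close in spirit to Weitsman's \cite{wei}, which uses sections of
line bundles with no common zero.

The proof starts from Goldman's twist flows \cite{gol2}, which give one vector
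field per handle. These $g$ fields satisfy at most one relation, except
where some $A_i$ is central. There, the $i$th field vanishes, and to
replace it we must trivialise $R$. This cannot be done globally, but
any non-commuting handle provides a local trivialisation, and we use the
first such handle. We then need room to pass from one trivialisation to the
next, and we find it in the extra fields carried by the commuting handles we
have skipped. The interpolation is non-linear, and a classical theorem of
homotopy theory converts the outcome into a frame. No index formula or
cohomology computation is needed for existence.

The result is confined to rank $2$. In higher rank, a non-commuting pair can
have a large centraliser, and we have not been able to decide whether the
vanishing theorem of \cite{twnr} is always explained by vector fields.

\section{Non-linear frames}

Let $E$ be a complex vector bundle over $Y$, and $S(\bC^k)$ the unit sphere.
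A \emph{non-linear $k$-frame} in $E$ is a continuous map
$s:Y\times S(\bC^k)\to E$ over $Y$ which vanishes nowhere and satisfies
$s(y,tz)=t\,s(y,z)$ for $t\in\U(1)$. The following is the complex form of a
result of Haefliger and Hirsch \cite{hh}; see also \cite{james}.

\begin{proposition}\label{linear}
Let $E$ have rank $n>k$, and let $Y$ be a finite complex of dimension at most
$4(n-k)+1$. If $E$ has a non-linear $k$-frame, then it has $k$ everywhere
independent sections.
\end{proposition}

\begin{proof}
By obstruction theory, it is enough to show that the inclusion of the Stiefel
manifold of unitary $k$-frames in $\bC^n$ into the space of
$\U(1)$-maps $S(\bC^k)\to S(\bC^n)$ is $(4(n-k)+1)$-connected. For $k=1$, the
two spaces agree. For $k>1$, restriction to $S(\bC^{k-1})$ fibres each space
over its predecessor. The fibre of the first is $S^a$, with $a=2(n-k)+1$. The
fibre of the second is the space of maps from the disc
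$\{z\in S(\bC^k): z_k\in\bR_{\ge0}\}$ to $S(\bC^n)$ which are standard on the
boundary; it is equivalent to $\Omega^{2k-2}S^{2n-1}$. Since
$S(\bC^n)=S(\bC^{k-1})*S^a$, the map of fibres is the iterated suspension,
which is $(2a-1)$-connected by Freudenthal's theorem. Induction on $k$
completes the proof.
\end{proof}

\noindent We will apply this to $TM\oplus\bC$. The extra summand is harmless:
as $B\U(n)\to B\U$ is $(2n+1)$-connected, stably isomorphic bundles of rank $n$
over a complex of dimension at most $2n$ are isomorphic.

\section{Tangent vectors supported on handles}

Regard $G=\SU(2)$ as the unit sphere in the quaternions $\bH$, and its Lie
algebra $\frg$ as $\mathrm{Im}\,\bH$, with the Euclidean inner product. Set
$X=G\times G$ and let $\mu(A,B)=ABA^{-1}B^{-1}$. We identify the tangent space
at $x=(A,B)\in X$ with $V=\frg\oplus\frg$, by $(a,b)\mapsto(Aa,Bb)$. The group
$\SO(3)$ acts by conjugation, and its infinitesimal action at $x$ is
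\[
\delta u=\big((\Ad_A^{-1}-1)u,\ (\Ad_B^{-1}-1)u\big),\qquad u\in\frg.
\]
Points of $R$ will be written $\rho=(x_1,\dots,x_g)$, and we abbreviate
$\mu(x_i)$ to $\mu_i$.

\subsection{The symplectic form.}
The tangent space of $M$ at the class of $\rho$ is the quotient of
$T_\rho R\subset V^g$ by the infinitesimal action, and equals
$H^1(\Sigma;\frg_\rho)$. Cup product defines the K\"ahler form $\omega$ on it
\cite{ab, gol1}. If $I$ denotes the complex structure, then
$\omega(q,Iq)>0$ for $q\neq0$.

The kernel of $d\mu_x$ is the first cohomology, relative to the boundary, of
a one-holed torus with holonomies $x$. Its elements are represented by closed
forms supported in the interior, and it carries a cup product pairing
$\omega_x$. Tuples $p=(p_i)$ and $q=(q_i)$ with $p_i,q_i\in\ker d\mu_{x_i}$ are
tangent to $R$. Since different handles have disjoint interiors,
\begin{equation}\label{additive}
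\omega(p,q)=\sum\nolimits_i\omega_{x_i}(p_i,q_i).
\end{equation}
The \emph{twists} $(0,b)$, with $\Ad_Ab=b$, lie in $\ker d\mu_x$. They form an
isotropic subspace: they are represented by $b\,d\phi$, where $\phi$ is a
fixed step function across an annulus with holonomy $A$.

\subsection{Commuting pairs.}\label{commuting}
Let $X_0=\mu^{-1}(1)$. It contains the four \emph{central} pairs
$(\pm1,\pm1)$, at which $\ker d\mu_x=V$. Every other $x\in X_0$ has an
axis $\frt\subset\frg$, the line fixed by both $A$ and $B$, and
\[
\ker d\mu_x=(\frt\oplus\frt)\oplus\delta(\frt^\perp).
\]
The summands are the cohomology and the coboundaries of the closed torus. So
the second one is the radical of $\omega_x$. On the first summand, and on all
of $V$ at a central pair, we have $\omega_x(p,q)=\langle J_0p,q\rangle$ with
$J_0(a,b)=(-b,a)$. This fixes the scale and sign of $\omega$; the
opposite sign would only replace $TM$ by its conjugate, which has the same
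trivial summands.

We now define an orthogonal complex structure $J_x$ on $V$ for each
$x\in X_0$. At the central pairs, $J_x=J_0$. Elsewhere, $J_x=J_0$ on
$\frt\oplus\frt$, and for $u\in\frt^\perp$,
\[
J_x\,\delta u=\delta'u:=\big((\Ad_B-1)u,\ (1-\Ad_A)u\big),
\qquad J_x\,\delta'u=-\delta u.
\]
To see that this makes sense, identify $\frt^\perp$ with $\bC$, so that $A$
and $B$ act by unit scalars $(\alpha,\beta)\neq(1,1)$. Then $\delta$ and
$\delta'$ are given by the vectors $(\bar\alpha-1,\bar\beta-1)$ and
$(\beta-1,1-\alpha)$ of $\bC^2$, which are Hermitian-orthogonal and have the
same non-zero length. Moreover,
\[
|\delta'u-J_0\delta u|\le\max(|\alpha-1|,|\beta-1|)\cdot|\delta u|,
\]
so $J_x$ is continuous at the central pairs too. We obtain an
$\SO(3)$-equivariant complex vector bundle $F=(X_0\times V,J)$ of rank $3$,
and by construction
\begin{equation}\label{compatible}
\omega_x(p,q)=\langle J_xp,q\rangle\qquad
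\text{for } x\in X_0 \text{ and } p,q\in\ker d\mu_x.
\end{equation}

\begin{lemma}\label{twoframe}
The bundle $F$ has two everywhere independent sections, and any two
nowhere-vanishing sections of $F$ are homotopic through such sections.
\end{lemma}

\noindent No equivariance is required of these sections.

\begin{proof}
Let $X_0'\subset X_0$ be the complement of the central pairs, and $T'$ the
complement of the $2$-torsion points in $(\bR/2\pi\bZ)^2$. The map
$(e,a,b)\mapsto(\exp ae,\exp be)$ identifies $X_0'$ with the quotient of
$S^2\times T'$ by the simultaneous change of signs, which is free and reverses
orientation. So $X_0'$ is a connected non-orientable $4$-manifold, and $X_0$
is a $4$-dimensional complex. As $S^5$ is $4$-connected, the second assertion
follows.

The space $\SU(3)$ of unitary $2$-frames in $\bC^3$ is $2$-connected, so the
only obstruction to the first assertion is
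\[
c_2(F)\in H^4(X_0;\bZ)=H^4_c(X_0';\bZ)=\bZ/2.
\]
Now $F$ descends to the quotient of $X_0$ by the free involution
$(A,B)\mapsto(-A,B)$. The top cohomology of that quotient is generated by the
class of a smooth point, which lifts to the sum of two point classes and so
to $0\in\bZ/2$. Therefore $c_2(F)=0$.
\end{proof}

\subsection{Admissible vectors.}
We write elements of $V_\bC=V\otimes_\bR\bC$ as $v=p+\mi q$. (The scalar $\mi$
is unrelated to the quaternion units, and commutes with them.) Over
$x\in X_0$, set
\[
v^\pm=p\pm J_xq\in V.
\]
The pair $(v^+,v^-)$ determines $v$, and $v\mapsto v^+$ is a complex-linear map
$V_\bC\to F_x$. Call $v\in V_\bC$ \emph{admissible} at $x=(A,B)\in X$ if
\begin{itemize}\itemsep0ex
\item[(a)] $v=(0,b)$, with $b\in\frg_\bC$ fixed by $\Ad_A$; or
\item[(b)] $x\in X_0$, $d\mu_x(v)=0$ and $|v^-|\le|v^+|$.
\end{itemize}
The admissible pairs $(x,v)$ form a closed subset of $X\times V_\bC$, preserved
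by $\SO(3)$ and by complex scalars. In both cases,
\begin{equation}\label{positive}
d\mu_x(v)=0\qquad\text{and}\qquad\omega_x(q,p)\ge0.
\end{equation}
In case (a), this is the isotropy of the twists. In case (b), it follows from
\eqref{compatible}, which gives $|v^+|^2-|v^-|^2=4\,\omega_x(q,p)$. The same
formula shows that (a) implies (b) over $X_0$.

Admissible vectors on different handles are independent in $TM$, up to at
most one relation. The next proposition detects that relation by means of a
globally defined linear form.

\begin{proposition}\label{independent}
There is a continuous, $\SO(3)$-invariant family of complex-linear maps
$\Phi_\rho:V_\bC^g\to T_{[\rho]}M\oplus\bC$, for $\rho\in R$, such that
$\Phi_\rho(v)\ne0$ whenever $v=(v_i)\ne0$ and each $v_i$ is admissible at $x_i$.
\end{proposition}

\begin{proof}
Let $\pi:V^g\to T_{[\rho]}M$ be the orthogonal projection to $T_\rho R$,
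followed by the quotient map. The first component of $\Phi_\rho$ is
$p+\mi q\mapsto\pi p+I\pi q$. For the second, put $A_i'=B_iA_i^{-1}B_i^{-1}$ and
\[
N_i=\tfrac12(A_i+A_i')+\tfrac{\mi}{2}\,|A_i-A_i'|\ \in\ \bH\otimes_\bR\bC.
\]
Writing $v_i=(a_i,b_i)$ and extending the inner product complex-bilinearly, we
take
\[
\lambda(v)=\Big\langle N_1N_2\cdots N_g,\ \sum\nolimits_j|\mu_j-1|\,b_j\Big\rangle.
\]

Suppose that $v=p+\mi q\neq0$ has admissible components and that
$\pi p+I\pi q=0$. By \eqref{additive} and \eqref{positive},
\[
0\le\omega(\pi q,\pi p)=-\omega(\pi q,I\pi q),
\]
whence $\pi p=\pi q=0$. As $p$ and $q$ are tangent to $R$, there is a non-zero
$u\in\frg_\bC$ with $v_i=\delta u$ at every $x_i$.

Let $S$ be the set of $j$ with $\mu_j\ne1$; it is not empty, since
$\prod\mu_i=-1$. For $j\in S$, the element $A_j$ is not central and $v_j$ has
type (a). The vanishing of $a_j$ means that $A_j$ fixes $u$. So $u=ze$, where
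$z\in\bC^\times$ and $e\in\frg$ is a unit vector spanning the axis of every
$A_j$, $j\in S$. Next, $b_j=(\Ad_{B_j}^{-1}-1)u$ is fixed by $A_j$, so $B_j$
sends $e$ to $\pm e$. The plus sign would make $A_j$ and $B_j$ commute. Thus,
\[
b_j=-2ze,\qquad A_j'=A_j,\qquad N_j=A_j,\qquad\mu_j=A_j^2\qquad(j\in S).
\]
The defining equation of $R$ now reads $\prod_{j\in S}A_j^2=-1$ in the circle
$\exp(\bR e)$, and so $\prod_{j\in S}A_j=\pm e$. For $i\notin S$, on the other
hand, $A_i'=A_i^{-1}$, and $N_i=\mathrm{Re}\,A_i+\mi\,|\mathrm{Im}\,A_i|$ is a
complex scalar of modulus one. Therefore $N_1\cdots N_g$ is a unit multiple of
$e$, and $|\lambda(v)|=2|z|\sum_j|\mu_j-1|\ne0$.
\end{proof}

\begin{corollary}\label{nbhd}
The admissible pairs with $v\ne0$ have an open neighbourhood
$\cN\subset X\times(V_\bC\smallsetminus0)$, preserved by $\SO(3)$ and by
$\bC^\times$, with the following property. If $\rho\in R$ and $v=(v_i)\ne0$,
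and if $(x_i,v_i)\in\cN$ whenever $v_i\neq0$, then $\Phi_\rho(v)\ne0$.
\end{corollary}

\begin{proof}
The admissible pairs with $|v|=1$ form a compact set. Consider the cone on its
$1/n$-neighbourhood in $X\times S(V_\bC)$. If the assertion failed for every
$n$, the counterexamples $(\rho,v)$, normalised by $|v|=1$, would accumulate at
a counterexample to Proposition~\ref{independent}.
\end{proof}

\section{A single handle}

The group $K=\SO(3)\times\U(1)$ acts on $X\times V_\bC$, the circle acting by
scalars on $V_\bC$. It also acts by left translation on itself and on the join
$K*K$. We think of a point of $K$ as the choice of an orthonormal basis of
$\frg$ and of a phase. One such choice will give a nearly admissible vector on
any handle. On a nearly commuting handle, we can interpolate between two
unrelated choices.

\begin{proposition}\label{handle}
There exist $\varepsilon>0$ and a $K$-equivariant continuous map
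$W:X\times(K*K)\to V_\bC$ such that $(x,W(x,\kappa))\in\cN$ in each of the
following cases:
\begin{trivlist}\itemsep0ex
\item (i) $\kappa$ lies in the first copy of $K$;
\item (ii) $|\mu(x)-1|\le\varepsilon$.
\end{trivlist}
\end{proposition}

\noindent We prove this in three steps: we compare $\cN$ with the bundle $F$,
define $W$ on the first copy of $K$, and extend it across the join.

\subsection{Comparison with $F$.}\label{compare}
For $\eta>0$, consider the $K$-invariant open set
\[
\cN_\eta=\big\{(x,v)\in X_0\times V_\bC\;:\;
|d\mu_x(v)|<\eta|v^+|,\quad|v^-|<(1+\eta)|v^+|\big\}.
\]
It contains all admissible pairs over $X_0$ with $v\ne0$. By compactness, it
lies in $\cN$ for small $\eta$, and we fix such an $\eta$.

The fibres of the $K$-map $\cN_\eta\to F\smallsetminus0$, $v\mapsto v^+$, are
convex. They are also non-empty. At a central pair, we may take $v^-=0$.
Elsewhere, a vector of $F_x$ has the form $h+\delta u_1+J_x\delta u_2$, with
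$h\in\frt\oplus\frt$ and $u_1,u_2\in\frt^\perp$, and it is the image of the
admissible vector
\[
\tfrac12(h-\mi J_0h)+\delta u_1+\mi\,\delta u_2.
\]
Local sections exist because $\cN_\eta$ is open. Patching them by a partition
of unity and averaging over $K$ gives an equivariant section
$\sigma:F\smallsetminus0\to\cN_\eta$. For $(x,v)\in\cN_\eta$, the segment from
$v$ to $\sigma(v^+)$ stays in $\cN_\eta$.

\subsection{The modified twist.}
Fix a unit vector $e\in\frg$ and a small $r>0$. For $x=(A,B)$ and $(f,t)\in K$,
set
\[
W_0(x;f,t)=t\cdot\big(0,\ \mathrm{Im}\,A+\mi\,\chi\, fe\big),\qquad
\chi=\max(0,\,r-|\mathrm{Im}\,A|).
\]
This is $K$-equivariant and nowhere zero. Where $\chi=0$, it is admissible of
type (a). Where $\chi>0$, it is admissible at one of the points $(\pm1,B)$,
which lies in $X_0$ at a distance $O(r)$ from $x$. The unit admissible pairs
form a compact set, so for small $r$ the pair $(x,W_0)$ lies in $\cN$ for all
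$x$, and in $\cN_\eta$ for $x\in X_0$. We fix such an $r$.

\begin{proof}[Proof of Proposition \ref{handle}.]
We first extend $W_0$, over $X_0$, to a $K$-map $X_0\times(K*K)\to\cN_\eta$.
Such an extension is the same as an equivariant homotopy of maps on
$X_0\times K\times K$, over $X_0$, from $W_0(x;f_1,t_1)$ to a map which depends
only on $(x;f_2,t_2)$. By \S\ref{compare}, it suffices to find the
corresponding homotopy of $W_0^+$ in $F\smallsetminus0$.

A nowhere-vanishing section $s$ of $F$ determines the $K$-map
\[
\hat s(x;f,t)=t\cdot f\,s(f^{-1}x),
\]
where $t$ now acts through $J_x$. Every $K$-map
$X_0\times K\to F\smallsetminus0$ over $X_0$ arises in this way, $W_0^+$ among
them, and by Lemma~\ref{twoframe} any two are equivariantly homotopic. Let
$s_1=(e,0)$ and $s_2=(0,e)$ be constant sections, and let $s_3,s_4$ be the
independent sections of Lemma~\ref{twoframe}. Suppressing $x$, we have a chain
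of equivariant homotopies in $F\smallsetminus0$:
\[
W_0^+(f_1,t_1)\simeq\hat s_1(f_1,t_1)\simeq\hat s_2(f_2,t_1)
\simeq\hat s_3(f_2,t_1)\simeq\hat s_4(f_2,t_2).
\]
The first and third come from homotopies of sections. The second is the
straight segment; it misses $0$ because $(f_1e,0)$ and $(0,f_2e)$ are
independent over $\bR$, and the phase is the same at both ends. The fourth is
also the straight segment; it misses $0$ because its ends involve the same
$f_2$, and are therefore independent over $\bC$. This gives the extension.

We now have a $K$-map to $V_\bC$ on the closed invariant subset
$(X\times K)\cup(X_0\times(K*K))$ of $X\times(K*K)$. Extend it by Tietze's
theorem and average over $K$ to obtain $W$. Property (i) holds by
construction. The set where $(x,W)\in\cN$ is open and contains
$X_0\times(K*K)$, so compactness gives (ii).
\end{proof}

\section{The vector fields}

\subsection{Local trivialisations.}\label{cover}
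If $x=(A,B)$ is not in $X_0$, then $\mathrm{Im}\,A$ and $\mathrm{Im}\,B$ are
linearly independent. The Gram--Schmidt process turns them into an oriented
orthonormal basis of $\frg$, and so defines an equivariant map
$f:X\smallsetminus X_0\to\SO(3)$. Hence $R$ is trivial over each of the open
sets $U_j=\{\mu_j\ne1\}$, and these $g$ sets cover $M$.

Decrease $\varepsilon$, if necessary, so that $\varepsilon\le2/g$, and define
invariant functions on $R$ by
\[
\varphi_j=\min\big(1,\,|\mu_j-1|/\varepsilon\big),\qquad
\tau_j=\varphi_j\prod\nolimits_{i<j}(1-\varphi_i).
\]
Since $2=|\prod\mu_j-1|\le\sum|\mu_j-1|$, some $\varphi_j$ equals $1$ at each
point, and therefore $\sum\tau_j=1$. By definition,
\begin{equation}\label{first}
\tau_j>0\quad\Longrightarrow\quad\mu_j\ne1,\ \text{ and }\
|\mu_i-1|<\varepsilon\ \text{ for all } i<j.
\end{equation}

We will combine this partition of unity with the coordinate cover of a
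projective space. The device is the familiar one by which the
Lusternik--Schnirelmann category of a product is bounded; cf.~\cite{sch}.

\begin{proof}[Proof of Theorem \ref{strata}.]
Let $\rho\in R$ lie over $Z_m$, so that $\tau_j=0$ for $j\le m$, and let
$z\in S(\bC^{g+m})$. Divide $[0,1]$ into consecutive intervals in two ways:
first with lengths $\tau_{m+1},\dots,\tau_g$, and then with lengths
$|z_1|^2,\dots,|z_{g+m}|^2$. Call $w_{jl}$ the length of the overlap between
the intervals labelled by $\tau_j$ and by $z_l$, and set
\[
w_n=\sum_{j+l=n+m+1}w_{jl},\qquad n=1,\dots,2g.
\]
These are continuous, $K$-invariant functions of $(\rho,z)$ with sum $1$; the
last one is zero.

If $j<j'$ and $l>l'$, then $w_{jl}$ and $w_{j'l'}$ cannot both be positive.
Consequently, where $w_n>0$, exactly one of its terms $w_{jl}$ is positive,
and the pair $(j,l)$ is locally constant. As $\tau_j>0$ and $z_l\ne0$ for this
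pair, we get a continuous $K$-equivariant map
\[
k_n=\big(f(x_j),\ z_l/|z_l|\big):\ \{w_n>0\}\longrightarrow K.
\]
When $n=g+i$, the inequality $l\le g+m$ forces $j>i$. Thus, by \eqref{first},
\begin{equation}\label{room}
w_{g+i}>0\quad\Longrightarrow\quad|\mu_i-1|<\varepsilon.
\end{equation}

We assign the two indices $i$ and $g+i$ to the $i$th handle. Where
$w_i+w_{g+i}>0$, let $\kappa_i\in K*K$ be the point with entries $k_i,k_{g+i}$
and with barycentric coordinates proportional to $w_i,w_{g+i}$. Put
\[
v_i=(w_i+w_{g+i})\cdot W(x_i,\kappa_i).
\]
Since $W$ is bounded, $v_i$ extends continuously by zero to all $(\rho,z)$. By
\eqref{room} and Proposition~\ref{handle}, we have $(x_i,v_i)\in\cN$ wherever
$w_i+w_{g+i}>0$. In particular, the $v_i$ have no common zero.
Corollary~\ref{nbhd} now shows that
\[
(\rho,z)\longmapsto\Phi_\rho(v_1,\dots,v_g)
\]
vanishes nowhere. This map is $\SO(3)$-invariant and $\U(1)$-equivariant, so it
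is a non-linear $(g+m)$-frame in $TM\oplus\bC$ over $Z_m$.

The part of $R$ over $Z_m$ is the product of $X_0^m$ with the analogue of $R$
in genus $g-m$. So $Z_m$ is a compact semi-algebraic set, hence a finite
complex, of dimension $6g-6-2m$. For $m\le g-1$, we have
\[
6g-6-2m\le4\big((3g-2)-(g+m)\big)+1,
\]
and Proposition~\ref{linear} gives $g+m$ independent sections of
$TM\oplus\bC$ over $Z_m$. Finally, $\dim Z_m\le2\operatorname{rank}TM$, so we
may cancel the summand $\bC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}.]
For $j\le\min(m,g)$, the class $u_j$ vanishes on $U_j$, because $R$ has a
section there. A product of classes vanishing on the respective members of an
open cover is zero, and this settles the case $m\ge g$. If $m<g$, the sections
of Theorem~\ref{strata} extend to a neighbourhood $U$ of $Z_m$ on which they
remain independent. Then $c_k(M)$ vanishes on $U$ for $k>2g-2-m$, and we use
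the cover $U_1,\dots,U_m,U$ of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.]
For $m=0$, Theorem~\ref{strata} gives $g-1$ independent continuous fields, which
we can approximate by smooth ones. To exclude $g$ fields, we need
$c_{2g-2}(M)\ne0$. This is in \cite[\S5]{ek}; here is a short independent check.

Take the fixed determinant to be $\cO(o)$, for a point $o\in\Sigma$. Let $\cL$
be the Poincar\'e bundle on $\Sigma\times\mathrm{Jac}$, normalised at $o$, and
$Y\to\mathrm{Jac}$ the bundle of lines in the rank $g$ bundle
$N=H^1(\Sigma;\cL^2(-o))$. This variety has dimension $2g-1$ and carries the
family of non-split extensions
\[
0\to\cL\otimes\cO_Y(1)\to\cE\to\cL^{-1}(o)\to0,
\]
all of which are stable. Under the resulting map $Y\to M$, the tangent bundle
pulls back to $H^1(\Sigma;\mathrm{ad}\,\cE)$. Let $y=c_1(\cO_Y(1))$, and write
the theta class as $\theta=\sum\theta_i$, with $\theta_i^2=0$ and
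$\int\theta_1\cdots\theta_g=1$. Grothendieck--Riemann--Roch gives
\[
ch\,N=g+4\theta,\qquad
ch\,TM|_Y=(g-1)+(g+4\theta)e^y+(g-2+4\theta)e^{-y}.
\]
Hence $c(N)=\prod(1+4\theta_i)$ and
$c(TM)|_Y=(1-y)^{-2}\prod(1-y^2+8\theta_i)$. To integrate a class over $Y$, we
divide it by $\prod(y+4\theta_i)$ and take the coefficient of
$y^{-1}\theta_1\cdots\theta_g$. We find
\[
\int_Y y\cdot c_{2g-2}(M)=4^g\operatorname*{Res}_{y=0}
\Big(1+\frac2y-\frac1{y^2}\Big)^g\frac{y\,dy}{(1-y)^2}.
\]
The other poles of this form are at $1$ and $\infty$, with residues $2^g$ and
$-1$. So the integral equals $4^g(1-2^g)$, which is not zero.
\end{proof}

\end{document}
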